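\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{slashed}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\slashed D}

\begin{document}

\title[Energy identities for a super-Liouville system]{A short proof of the energy identities for the super-Liouville equation with a spinorial Yamabe type term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liu and Wei proved energy identities and computed the local masses for the super-Liouville equation with a spinorial Yamabe type term on a closed surface. We give a short, self-contained proof of their theorems. The main step is an a priori estimate: the function part is bounded above in positive genus, and bounded modulo the M\"obius group on the sphere. It comes from an ordinary differential inequality for the circle means of $e^{-u}$. The proof needs no Pohozaev identity, no asymptotics at isolated singularities and no reduction to one or two bubbles.
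\end{abstract}
\maketitle

\section{Introduction}

Solutions of conformally invariant equations on surfaces can concentrate, and a basic problem is to account for the energy lost in the limit. For the Liouville equation $-\Delta_g u=2e^{2u}-K_g$, this theory is due to Brezis--Merle \cite{BM}, Li--Shafrir \cite{LS} and Li \cite{Li}. Jost--Wang--Zhou \cite{JWZ} coupled the equation to a spinor, and the resulting super-Liouville equation was analysed in \cite{JWZ,JWZZ,JZZ}. The spinorial Yamabe type equation $\D_g\psi=H|\psi|^2\psi$, which describes surfaces of mean curvature $H$ in $\R^3$, was treated in \cite{CJW,Zhu}.

Liu and Wei \cite{LW} combined the two problems. Let $(M,g)$ be a closed connected surface with a fixed spin structure, Gauss curvature $K_g$ and Dirac operator $\D_g$, and let $F\in C^1(M)$. Their system for a real function $u$ and a spinor $\psi$ is
\begin{equation}\label{eq:sys}
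\begin{cases}
-\Delta_g u=2e^{2u}-e^u|\psi|^2-K_g,\\
\ \ \D_g\psi=-e^u\psi-2F|\psi|^2\psi,
\end{cases}
\quad\text{in } M.
\end{equation}
We allow $u\equiv-\infty$ for limits, in which case only the second equation is kept, with $e^u=0$.

Throughout, $(u_n,\psi_n)$ is a sequence of smooth solutions of \eqref{eq:sys} with
\[
E(u_n,\psi_n):=\int_M\big(e^{2u_n}+|\psi_n|^4\big)\,dM\le\Lambda .
\]
Its blow-up set is $\Sigma=\Sigma_1\cup\Sigma_2$, where
\begin{align*}
\Sigma_1&=\{p\in M:\ u_n(x_n)\to+\infty\text{ for some }x_n\to p\},\\
\Sigma_2&=\{p\in M:\ |\psi_n(x_n)|\to+\infty\text{ for some }x_n\to p\}.
\end{align*}
These sets always refer to the subsequence under consideration.

The next three theorems contain the main results of \cite{LW}. The first is a Brezis--Merle type alternative.

\begin{thm}\label{thm:1}
After passing to a subsequence, $\Sigma$ is finite, $\psi_n$ is bounded in $L^\infty_{loc}(M\setminus\Sigma_2)$, and one of the following holds:
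\begin{itemize}
\item[(a)] $u_n$ converges uniformly on $M$ to a real function $u$;
\item[(b)] $M$ is a torus and $u_n\to-\infty$ uniformly on $M$;
\item[(c)] $M$ is a sphere, $\Sigma_1$ is a single point $p_*$, and $u_n\to-\infty$ locally uniformly on $M\setminus\{p_*\}$.
\end{itemize}
Moreover $\psi_n\to\psi$ in $C^\infty_{loc}(M\setminus\Sigma)$, and in case {\rm(a)} also $u_n\to u$ in $C^\infty_{loc}(M\setminus\Sigma)$. With $u\equiv-\infty$ in cases {\rm(b)} and {\rm(c)}, the pair $(u,\psi)$ is a classical solution of \eqref{eq:sys} on all of $M$.
\end{thm}

A \emph{bubble at $p$} is a smooth solution $(U,\Psi)$ of \eqref{eq:sys} on the round sphere $S^2$, with $F$ replaced by the constant $F(p)$. It is of \emph{super-Liouville type} if $U$ is real valued. It is of \emph{spinorial Yamabe type} if $U\equiv-\infty$ and $\Psi\not\equiv0$. The second theorem is the energy identity for the spinor.

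\begin{thm}\label{thm:2}
Write $\Sigma=\{p_1,\dots,p_l\}$. Along a further subsequence, there are bubbles $(u^{i,k},\psi^{i,k})$ at $p_i$, where $k=1,\dots,L_i$ and $1\le L_i<\infty$, such that
\[
\lim_{n\to\infty}\int_M|\psi_n|^4\,dM=\int_M|\psi|^4\,dM+\sum_{i=1}^l\sum_{k=1}^{L_i}\int_{S^2}|\psi^{i,k}|^4 .
\]
They are the limits of rescalings of $(u_n,\psi_n)$ along pairwise separated scales, in the sense of Section \ref{sec:spinor}.
\end{thm}

The \emph{local mass} at $p$ is
\[
m(p)=\lim_{r\to0}\lim_{n\to\infty}\int_{B_r(p)}f_n\,dM,\qquad f_n:=2e^{2u_n}-e^{u_n}|\psi_n|^2 .
\]
As in \cite{LW}, let $\Sigma_3$ be the set of singular points \emph{of the first type}. These are the $p\in\Sigma$ for which
\[
\liminf_{n\to\infty}\Big(\max_{B}u_n-2\log\big(1+\max_{B}|\psi_n|\big)\Big)>-\infty,
\]
where $B$ is a small closed ball around $p$ containing no other point of $\Sigma$. The third theorem gives the local masses and the energy identity for the function.

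\begin{thm}\label{thm:3}
We have $\Sigma_3\subset\Sigma_1$. Moreover:
\begin{itemize}
\item[(1)] In cases {\rm(a)} and {\rm(b)}, all local masses vanish, all bubbles are of spinorial Yamabe type, and $\int_Me^{2u_n}dM\to\int_Me^{2u}dM$.
\item[(2)] In case {\rm(c)}, $f_n\,dM\rightharpoonup4\pi\delta_{p_*}$ as measures, $m(p_*)=4\pi$, and $m(p)=0$ for $p\ne p_*$. Exactly one bubble $(U,\Psi)$ is of super-Liouville type. It lies at $p_*$, and
\[
\lim_{n\to\infty}\int_Me^{2u_n}\,dM=\int_{S^2}e^{2U}.
\]
\end{itemize}
\end{thm}

Theorems \ref{thm:1} and \ref{thm:2} give \cite[Theorems 1.1 and 1.2]{LW}. If $\Sigma_3\neq\emptyset$, we are in case (c) with $\Sigma_3=\{p_*\}$, and Theorem \ref{thm:3}(2) gives \cite[Theorems 1.5--1.7]{LW}. If $\Sigma_3=\emptyset$, the first alternative of \cite[Theorem 1.8]{LW} is case (a), and the second consists of cases (b) and (c). The set called $\tilde\Sigma_3$ in \cite{LW} is always $\Sigma_1$.

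We derive these theorems from the following estimate for a single solution. For a M\"obius map $\Phi$ of $S^2$, write $u^\Phi=u\circ\Phi+\log|d\Phi|$, where $|d\Phi|$ is the conformal factor.

\begin{thm}\label{thm:4}
Let $(u,\psi)$ be a smooth solution of \eqref{eq:sys} with $E(u,\psi)\le\Lambda$. There is a constant $C$, depending only on the spin surface $(M,g)$, on $\Lambda$ and on $\|F\|_{L^\infty}$, with the following properties.
\begin{itemize}
\item[(1)] If $M$ has positive genus, then $u\le C$.
\item[(2)] If $M$ is the round sphere and $x\in\R^2$ is any stereographic coordinate, then $\|u^\Phi\|_{W^{2,2}(S^2)}\le C$ for some map $\Phi(x)=a+\lambda x$ with $a\in\R^2$, $\lambda>0$. In particular,
\begin{equation}\label{eq:profile}
\Big|u(x)-\log\frac{\lambda(1+|x|^2)}{\lambda^2+|x-a|^2}\Big|\le C\qquad\text{for all }x\in\R^2 .
\end{equation}
\end{itemize}
\end{thm}

We end this section by comparing the argument with earlier work.

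\begin{itemize}
\item[(1)] The proof in \cite{LW} follows the scheme of \cite{JWZZ,JZZ}, which is also used in the recent paper \cite{LZ}. It proceeds through a Pohozaev identity, decay and removability at isolated singularities, the mass of entire solutions, and a neck estimate for the spinor under a one-bubble assumption. The energy identity for the function then requires a case analysis of two-bubble configurations. Theorem \ref{thm:4} replaces all of the analysis of the function part, and the value $4\pi$ comes from Gauss--Bonnet. For $F\equiv0$ it is known that Gauss--Bonnet restricts the blow-up set; see \cite{JWZZ} and, for surfaces with boundary, \cite[Theorem 1.2]{JZZ2}. There the restriction is deduced after the local masses have been computed.

\item[(2)] Estimate \eqref{eq:profile} is the analogue of Li's estimate \cite{Li}, and the two-point bound \eqref{eq:twopoint} behind it is of the $\sup+\inf$ type of \cite{BLS}. Those papers use moving planes. Circle means are a standard tool for Liouville equations, and the substitution $e^{-u}$ is familiar from arguments in the style of Obata \cite{Ob}. What we use is that, in the equation for $e^{-u}$, the spinor appears only as the source $|\psi|^2$, which Hardy's inequality controls. We have not found this argument in the literature. Compactness on the sphere for the opposite sign of the coupling is studied in \cite{HZ}.

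\item[(3)] The spinor bubbles are selected as in the profile decompositions of Solimini \cite{So} and G\'erard \cite{Ge}, and the remainder is estimated by Hedberg's maximal function device \cite{He}. We prove what is needed directly, for any number of bubbles.

\item[(4)] Our argument uses that $M$ is closed. It does not give the local removability criterion of \cite[Section 3]{LW}, which is an auxiliary result there and is not needed here.
\end{itemize}

Section \ref{sec:basic} contains three elementary lemmas. Theorems \ref{thm:4} and \ref{thm:1} are proved in Section \ref{sec:apriori}, Theorem \ref{thm:2} in Section \ref{sec:spinor}, and Theorem \ref{thm:3} in Section \ref{sec:function}.

\section{Some basic lemmas}\label{sec:basic}

In this section we fix coordinates and collect the tools. The letter $C$ denotes constants with the dependence stated in Theorem \ref{thm:4}, and $B_r$ is the Euclidean disc of radius $r$ centred at $0$.

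The system is conformally invariant. If $\Phi:(N,h)\to(M,g)$ is a conformal embedding with $\Phi^*g=e^{2\sigma}h$, then
\[
u^\Phi=u\circ\Phi+\sigma,\qquad \psi^\Phi=e^{\sigma/2}\Phi^*\psi
\]
solve \eqref{eq:sys} on $(N,h)$ with coefficient $F\circ\Phi$. The measures $e^{2u}dM$, $|\psi|^4dM$ and $e^u|\psi|^2dM$ are preserved. By uniformization we may therefore assume that $K_g$ is a constant, equal to $1$, $0$ or $-1$.

Every point is then the centre of a \emph{standard chart} $B_{2r_0}$, in which $g=e^{2\sigma}|dx|^2$ with
\[
\sigma=\log\frac{2}{1+|x|^2}\quad(K_g=1),\qquad
\sigma=-\log\Big(1+\frac{K_g|x|^2}{4}\Big)\quad(K_g\le0).
\]
In the first case $r_0=1$ and the chart extends to $\R^2$. In the second, $r_0\le\frac12$ depends only on the injectivity radius. We write $(v,\phi)$ for the flat representative of $(u,\psi)$ in a chart. Thus $v=u+\sigma$, the spinor $\phi$ takes values in $\C^2$, and
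\begin{equation}\label{eq:flat}
-\Delta v=2e^{2v}-e^v|\phi|^2,\qquad \D\phi=-(e^v+2F|\phi|^2)\phi .
\end{equation}

\begin{lem}\label{lem:hardy}
If $(u,\psi)$ solves \eqref{eq:sys} and $E(u,\psi)\le\Lambda$, then $\|\psi\|_{W^{1,4/3}(M)}\le C$. In every standard chart,
\[
\int_{B_{r_0}}\frac{|\phi|^2}{|x|}\,dx\le C .
\]
\end{lem}

\begin{proof}
By H\"older's inequality,
\[
\|\D_g\psi\|_{L^{4/3}}\le\big(\|e^u\|_{L^2}+2\|F\|_{L^\infty}\|\psi\|_{L^4}^2\big)\|\psi\|_{L^4}\le C .
\]
The elliptic estimate $\|\psi\|_{W^{1,4/3}}\le C(\|\D_g\psi\|_{L^{4/3}}+\|\psi\|_{L^{4/3}})$ gives the first claim. Let $\chi\in C_0^\infty(B_{2r_0})$ be a cut-off equal to $1$ on $B_{r_0}$. Since $\operatorname{div}(x/|x|)=1/|x|$,
\[
\int\frac{\chi|\phi|^2}{|x|}\le\int\big|\nabla(\chi|\phi|^2)\big|\le C\|\phi\|_{L^2}^2+2\|\phi\|_{L^4}\|\nabla\phi\|_{L^{4/3}}\le C. \qedhere
\]
\end{proof}

The next lemma is the usual small energy estimate, proved in the manner of Brezis--Kato \cite{BK}; compare \cite{CJW,Wa}.

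\begin{lem}\label{lem:eps}
There is $\epsilon_0>0$ such that the following holds. If $\phi\in L^4(B_r)$ solves $\D\phi=V\phi$ in distributions and $\|V\|_{L^2(B_r)}\le\epsilon_0$, then
\[
r^{1/4}\|\phi\|_{L^8(B_{r/2})}\le C\|\phi\|_{L^4(B_r)} .
\]
In particular, a solution $\phi\in L^4(\R^2)$ with $\|V\|_{L^2(\R^2)}\le\epsilon_0$ vanishes.
\end{lem}

\begin{proof}
By scaling let $r=1$, and extend $V$ by zero. The fundamental solution $\Gamma$ of $\D$ satisfies $|\Gamma(x)|\le C/|x|$. By the Hardy--Littlewood--Sobolev inequality, convolution with $\Gamma$ maps $L^{4/3}$ to $L^4$ and $L^{8/5}$ to $L^8$. So for small $\epsilon_0$ the operator $T\zeta=\Gamma*(V\zeta)$ has norm at most $\frac12$ on both $L^4(\R^2)$ and $L^8(\R^2)$.

Let $\chi\in C_0^\infty(B_1)$ equal $1$ on $B_{1/2}$. Then $\chi\phi=T(\chi\phi)+h$, where $h=\Gamma*(\nabla\chi\cdot\phi)$ satisfies $\|h\|_{L^4}+\|h\|_{L^8}\le C\|\phi\|_{L^4(B_1)}$. Hence $\chi\phi=\sum_{j\ge0}T^jh$ in $L^4$, and the series also converges in $L^8$. This proves the estimate. For the last claim, let $r\to\infty$.
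\end{proof}

We will use two standard consequences of these lemmas.

\smallskip
\noindent\textbf{Regularity.} Suppose that $e^v$ is bounded and $\phi\in L^4$ solves the second equation of \eqref{eq:flat} in distributions. On any disc where $\|e^v+2F|\phi|^2\|_{L^2}\le\epsilon_0$, Lemma \ref{lem:eps} bounds $\D\phi$ in $L^{8/3}$ on the half disc. This bounds $\phi$ locally in $W^{1,8/3}\subset C^{1/4}$. By Schauder theory, a distributional solution of \eqref{eq:sys} with $\psi\in L^4$, and with $u$ bounded or $u\equiv-\infty$, is therefore classical. It is smooth if $F$ is smooth.

\smallskip
\noindent\textbf{Passage to the limit.} A sequence of spinors bounded in $W^{1,4/3}_{loc}$ has a subsequence converging in $L^3_{loc}$ and almost everywhere. If the coefficients $e^{u_n}$ are bounded in $L^2$ and converge almost everywhere, they converge weakly in $L^2$. If also the coefficients of the cubic term converge boundedly almost everywhere, the Dirac equation passes to the limit in distributions. If $u_n$ converges uniformly, so does the equation for the function.

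\smallskip
The last lemma is what limits the length of a neck.

\begin{lem}\label{lem:ode}
Let $Y>0$ satisfy $Y''\ge 2/Y-q$ on $[t_1,t_2]$, where $q\ge0$. Suppose that
\[
\int_{t_1}^{t_2}q\,dt\le A,\qquad Y(t_1)\le A,\qquad Y'(t_1)\ge-A,\qquad Y'(t_2)\le A .
\]
Then $t_2-t_1\le e^{3A^2}$.
\end{lem}

\begin{proof}
Since $Y''\ge-q$, we have $Y'(t)\le Y'(t_2)+A\le2A$. Hence $Y(t)\le A(1+2(t-t_1))$, and
\[
\frac1A\log\big(1+2(t_2-t_1)\big)\le\int_{t_1}^{t_2}\frac{2}{Y}\,dt\le Y'(t_2)-Y'(t_1)+\int_{t_1}^{t_2}q\,dt\le3A. \qedhere
\]
\end{proof}

\section{A priori estimate and Brezis--Merle type compactness}\label{sec:apriori}

In this section we prove Theorem \ref{thm:4} and deduce Theorem \ref{thm:1}. For a solution $(v,\phi)$ of \eqref{eq:flat} on a disc $B_r$ and for $t<\log r$, put
\[
Y(t)=\frac{e^{-t}}{2\pi}\int_0^{2\pi}e^{-v(e^{t+i\theta})}\,d\theta,\qquad
q(t)=\frac{e^{t}}{2\pi}\int_0^{2\pi}|\phi(e^{t+i\theta})|^2\,d\theta .
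\]
In a standard chart, Lemma \ref{lem:hardy} says that
\begin{equation}\label{eq:q}
\int_{-\infty}^{\log r_0}q\,dt=\frac1{2\pi}\int_{B_{r_0}}\frac{|\phi|^2}{|x|}\,dx\le C .
\end{equation}

\begin{lem}\label{lem:mean}
Let $(v,\phi)$ solve \eqref{eq:flat} on $B_r$ with $\int_{B_r}|\phi|^4\le\Lambda$.
\begin{itemize}
\item[(1)] We have $Y''\ge2/Y-q$.
\item[(2)] Let $\lambda=e^{-v(0)}$. If $2\lambda\le r$ and $v\le v(0)+1$ on $B_{2\lambda}$, then there is $t_1<\log\lambda$ with $Y(t_1)+|Y'(t_1)|\le C$.
\end{itemize}
\end{lem}

\begin{proof}
(1) The function $w(t,\theta)=v(e^{t+i\theta})+t$ satisfies $-w_{tt}-w_{\theta\theta}=2e^{2w}-e^we^t|\phi|^2$. Therefore
\[
(\partial_t^2+\partial_\theta^2)e^{-w}=e^{-w}(w_t^2+w_\theta^2)+2e^w-e^t|\phi|^2\ \ge\ 2e^w-e^t|\phi|^2 .
\]
Average in $\theta$. The mean of $e^{-w}$ is $Y$, and by Jensen's inequality the mean of $e^w$ is at least $1/Y$.

(2) Replacing $(v,\phi)$ by $(v(\lambda x)+\log\lambda,\ \lambda^{1/2}\phi(\lambda x))$ translates $Y$ by $\log\lambda$, so we may assume $\lambda=1$. Then $v(0)=0$, and $v\le1$ on $B_2$. Hence $\|\Delta v\|_{L^2(B_2)}\le C$, and we can write $v=v_1+v_2$ on $B_2$ with $|v_1|\le C$ and $v_2$ harmonic. Since $v_2\le C$ and $v_2(0)\ge-C$, Harnack's inequality gives $|v|\le C$ on $B_1$. Thus $0<Y\le C$ on $[-1,0]$, and the mean value theorem provides $t_1\in(-1,0)$.
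\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:4}}]
\textbf{Step 1.} Positive genus.

Take the standard chart centred at a maximum point of $u$, and put $\lambda=e^{-\max u}=e^{-v(0)}$. We may assume $2\lambda\le r_0$. Since $0\le\sigma\le1$, Lemma \ref{lem:mean}(2) gives $t_1<\log\lambda$ with $Y(t_1)+|Y'(t_1)|\le C$.

Next we bound $Y'$ from above at $t_2=\log r_0$. As $K_g\le0$,
\[
\Delta_ge^{-u}=e^{-u}|\nabla u|^2+2e^u-|\psi|^2-K_ge^{-u}\ge-|\psi|^2\qquad\text{on }M .
\]
Let $H(t)$ be the mean of $e^{-u}$ on the circle $|x|=e^t$. Since $M$ is closed,
\[
2\pi H'(t_2)=\int_{B_{r_0}}\Delta_ge^{-u}\,dM=-\int_{M\setminus B_{r_0}}\Delta_ge^{-u}\,dM\le\int_M|\psi|^2\,dM\le C .
\]
Now $Y=e^{-t-\sigma}H$, where $\sigma$ is radial and $t+\sigma$ increases with $t$. So $Y'\le e^{-t-\sigma}H'$, and $Y'(t_2)\le C$. By \eqref{eq:q} and Lemma \ref{lem:ode}, we get $\log(r_0/\lambda)\le t_2-t_1\le C$. This proves (1).

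\smallskip
\textbf{Step 2.} On the round sphere, with chordal distance $d$, we claim that
\begin{equation}\label{eq:twopoint}
P(x,y):=e^{u(x)+u(y)}d(x,y)^2\le C\qquad\text{for all }x,y\in S^2 .
\end{equation}

In a stereographic coordinate, $P(x,y)=e^{v(x)+v(y)}|x-y|^2$. For a M\"obius map $\Phi$, replacing $u$ by $u^\Phi$ replaces $P(x,y)$ by $P(\Phi x,\Phi y)$. This transformation does not change the energy or $\|F\|_{L^\infty}$. The maximum of $P$ is attained at two distinct points, so we may assume that it is attained at $(0,\infty)$.

Let $v^*(z)=v(1/z)-2\log|z|$ be the flat representative of $u$ in the opposite chart $z=1/x$. Then
\[
P(x,\infty)=e^{v(x)+v^*(0)},\qquad P(0,1/z)=e^{v(0)+v^*(z)} .
\]
Hence $v\le v(0)$ and $v^*\le v^*(0)$ on $\R^2$. The functions $Y$ and $q$ of the opposite chart are $Y(-t)$ and $q(-t)$. Applying \eqref{eq:q} and Lemma \ref{lem:mean}(2) in both charts, we get $\int_\R q\,dt\le C$ and two points
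\[
t_1<-v(0),\qquad t_2>v^*(0),\qquad\text{with}\quad Y(t_j)+|Y'(t_j)|\le C\quad(j=1,2).
\]
Either $t_2\le t_1$, or Lemma \ref{lem:ode} applies. In both cases
\[
\log\max P=v(0)+v^*(0)<t_2-t_1\le C .
\]

\smallskip
\textbf{Step 3.} Conclusion on the sphere.

In the given coordinate $v\to-\infty$ at infinity, so $v$ has a maximum point $a\in\R^2$. Put $\lambda=e^{-v(a)}$ and $\Phi(x)=a+\lambda x$. Then $\lambda^2e^{v(x)}\le\lambda$, and $|x-a|^2e^{v(x)}\le C\lambda$ by \eqref{eq:twopoint}. Adding these, we obtain
\[
u^\Phi\big(\Phi^{-1}(x)\big)=v(x)-\log\frac{2\lambda}{\lambda^2+|x-a|^2}\le C .
\]
So $u^\Phi\le C$ on $S^2$, and \eqref{eq:sys} bounds $\Delta u^\Phi$ in $L^2(S^2)$. Hence $u^\Phi$ minus its mean is bounded in $W^{2,2}\subset C^0$. The mean is bounded too, because $u^\Phi(0)=-\log2$. This proves (2), and \eqref{eq:profile} is the resulting bound $|u^\Phi|\le C$.
\end{proof}

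\begin{proof}[\textbf{Proof of Theorem \ref{thm:1}}]
We pass to subsequences freely. Integrating the first equation of \eqref{eq:sys} gives
\begin{equation}\label{eq:GB}
\int_Mf_n\,dM=\int_MK_g\,dM=2\pi\chi(M).
\end{equation}

\textbf{Step 1.} The three alternatives.

Suppose first that $\max u_n$ is bounded above. Let $c_n$ be the mean of $u_n$. Since $f_n$ is bounded in $L^2$, the sequence $u_n-c_n$ is bounded in $W^{2,2}(M)$, hence precompact in $C^0(M)$. So either (a) holds or $u_n\to-\infty$ uniformly. In the latter case $f_n\to0$ in $L^1$, and \eqref{eq:GB} shows that $M$ is a torus.

Suppose now that $\max u_n=u_n(b_n)\to+\infty$, with $b_n\to p_*$. By Theorem \ref{thm:4}, $M$ is the sphere. Use the stereographic coordinate centred at $p_*$, and let $\Phi_n(x)=a_n+\lambda_nx$ be given by Theorem \ref{thm:4}(2). Evaluating \eqref{eq:profile} at $b_n\to0$, we find
\[
\lambda_n+\frac{|b_n-a_n|^2}{\lambda_n}\to0 .
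\]
Thus $\lambda_n\to0$ and $a_n\to0$. With $c_n=\log\lambda_n$, \eqref{eq:profile} shows that $u_n-c_n$ is locally bounded on $M\setminus\{p_*\}$. This is (c).

\smallskip
\textbf{Step 2.} The set $\Sigma_2$.

Let $|\psi_n|^4dM\rightharpoonup\nu$ as measures, and put
\[
S=\Sigma_1\cup\big\{p\in M:\ 2\|F\|_{L^\infty}\,\nu(\{p\})^{1/2}\ge\epsilon_0\big\}.
\]
This set is finite. Near a point outside $S$, the functions $e^{u_n}$ are uniformly bounded. On a small disc around it we therefore have $\|e^{v_n}+2F|\phi_n|^2\|_{L^2}\le\epsilon_0$ for large $n$. By the regularity statement of Section \ref{sec:basic}, $\psi_n$ is locally bounded in $C^{1/4}$ on $M\setminus S$. Hence $\Sigma\subset S$.

For each $p\in S$, take a closed ball around $p$ containing no other point of $S$. We arrange that the maximum of $|\psi_n|$ on this ball is either bounded or tends to infinity. In the second case the maximum points converge to $p$, so $p\in\Sigma_2$. Thus $\psi_n$ is locally bounded on $M\setminus\Sigma_2$, and further subsequences do not change $\Sigma_1$ or $\Sigma_2$.

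\smallskip
\textbf{Step 3.} Convergence.

On $M\setminus\Sigma$, both $u_n-c_n$ and $\psi_n$ are locally bounded, and the constants $e^{c_n}$ are bounded. Elliptic bootstrapping gives the stated smooth convergence; see Remark \ref{rem:smooth} if $F$ is not smooth. By Lemma \ref{lem:hardy}, $\psi_n$ is bounded in $W^{1,4/3}(M)$, and $e^{u_n}\to e^u$ almost everywhere. As explained in Section \ref{sec:basic}, $(u,\psi)$ then solves \eqref{eq:sys} in distributions on all of $M$, and so it is a classical solution.
\end{proof}

\begin{rem}\label{rem:smooth}
For $F\in C^1$, the ordinary bootstrap gives convergence in $C^{1,\alpha}_{loc}$, which is all that we use below. We explain why the convergence is nevertheless smooth, as stated in \cite{LW}. One needs to know that a local $C^{k,\alpha}$ bound for $\zeta_n=|\psi_n|^2\psi_n$ implies one for $F\zeta_n$. Each $F\zeta_n$ is smooth by \eqref{eq:sys}.

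We may assume that $\psi_1\not\equiv0$. By Carleman's similarity principle \cite{FHS}, a $\C^2$-valued solution of $|\bar\partial Z|\le C|Z|$ is locally a continuous invertible matrix times a holomorphic map. Apply this to $\psi_1$, with one component conjugated. It follows that $\psi_1$ has finitely many zeros, and that near each of them $|\psi_1|$ is comparable to $|x|^d$ for some integer $d$. The function $F|\psi_1|^4$ is smooth and is $O(|x|^{4d})$ there. Hence $F$ is smooth away from these zeros, and $|\nabla^jF|\le C_j|x|^{-j}$ near them.

Multiplication by $F$ is therefore bounded on the closed subspace of $C^{k,\alpha}$ formed by the spinors whose $k$-jets vanish at the zeros. This subspace has finite codimension. So multiplication by $F$ is bounded on $\{\zeta\in C^{k,\alpha}:F\zeta\in C^{k,\alpha}\}$, which contains every $\zeta_n$.
\end{rem}

\section{Bubbles and energy identity for the spinor}\label{sec:spinor}

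In this section we prove Theorem \ref{thm:2}. Fix $p\in\Sigma$ and a standard chart centred at $p$. If $p\in\Sigma_1$, we take the chart used in Step 1 of the proof of Theorem \ref{thm:1}. Choose $\delta<r_0$ so that $\overline{B_{2\delta}}$ contains no other point of $\Sigma$.

A \emph{scale} is a sequence $(x_n,r_n)$ with $x_n\to0$ and $0<r_n\to0$. Two scales $(x_n,r_n)$ and $(y_n,s_n)$ are \emph{separated} if
\[
\frac{r_n}{s_n}+\frac{s_n}{r_n}+\frac{|x_n-y_n|}{r_n}\to\infty .
\]
This relation is symmetric. Given a scale, put
\[
V_n(x)=r_ne^{v_n(x_n+r_nx)},\qquad \xi_n(x)=r_n^{1/2}\phi_n(x_n+r_nx).
\]
The norms $\|V_n\|_{L^2}$, $\|\xi_n\|_{L^4}$ and $\|\nabla\xi_n\|_{L^{4/3}}$ are invariant under this rescaling, so they are bounded. Along a subsequence, $\xi_n$ converges in $L^3_{loc}(\R^2)$ and almost everywhere to some $\xi\in L^4(\R^2)$. We call $\xi$ the \emph{profile} of the scale.

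\begin{proof}[\textbf{Proof of Theorem \ref{thm:2}}]
\textbf{Step 1.} Profiles are bubbles.

If $p\in\Sigma_1$, we call $(a_n,\lambda_n)$ the \emph{Liouville scale}. The pairs $(u_n^{\Phi_n},\psi_n^{\Phi_n})$ solve \eqref{eq:sys} on $S^2$ with coefficients $F\circ\Phi_n$, and these tend to $F(p)$ except at the pole. By Theorem \ref{thm:4}(2) and Lemma \ref{lem:hardy}, along a subsequence,
\begin{equation}\label{eq:U}
u_n^{\Phi_n}\to U\ \text{ uniformly on }S^2,\qquad \psi_n^{\Phi_n}\rightharpoonup\Psi\ \text{ in }W^{1,4/3}(S^2).
\end{equation}
By Section \ref{sec:basic}, $(U,\Psi)$ is a super-Liouville type bubble. The profile of the Liouville scale is the flat representative of $\Psi$, which may be zero.

Now let $(x_n,r_n)$ be a scale, assumed to be separated from the Liouville scale if $p\in\Sigma_1$. We claim that $V_n\to0$ almost everywhere along a subsequence. If $p\notin\Sigma_1$, this is clear because $V_n\le Cr_n$. If $p\in\Sigma_1$, then \eqref{eq:profile} gives
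\[
V_n(x)\le\frac{C\ell_n}{\ell_n^2+|x-z_n|^2},\qquad \ell_n=\frac{\lambda_n}{r_n},\quad z_n=\frac{a_n-x_n}{r_n}.
\]
By separation, we may assume that $\ell_n\to\infty$, or $|z_n|\to\infty$, or else $\ell_n\to0$ and $z_n$ converges. The claim follows in each case.

The profile therefore solves $\D\xi=-2F(p)|\xi|^2\xi$ in distributions on $\R^2$. By stereographic projection it becomes an $L^4$ solution on $S^2$ minus a point. It is a distributional solution across that point, because a cut-off $\chi_\epsilon$ at distance $\epsilon$ satisfies $\|\nabla\chi_\epsilon\|_{L^{4/3}}\le C\epsilon^{1/2}$. Hence it is smooth on $S^2$. If $\xi\ne0$, it is a spinorial Yamabe type bubble, and Lemma \ref{lem:eps} gives
\begin{equation}\label{eq:gap}
4\|F\|_{L^\infty}^2\int_{\R^2}|\xi|^4\,dx\ge\epsilon_0^2 .
\end{equation}

\smallskip
\textbf{Step 2.} Selection of the bubbles.

We build a list of scales. It starts with the Liouville scale if $p\in\Sigma_1$, and is empty at the start otherwise. Suppose that some subsequence has a scale which is separated from all the listed ones and has a nonzero profile. Then we pass to that subsequence and add the scale to the list.

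At any stage, let $(x_n^k,r_n^k)$, $k=1,\dots,L$, be the listed scales, with profiles $\xi^k$. For $R>1$, define
\begin{align*}
\Omega_n^0(R)&=\{x\in B_\delta:\ |\phi_n(x)|^2<R\},\\
\Omega_n^k(R)&=\{x:\ |x-x_n^k|<Rr_n^k,\ \ R^{-1}<r_n^k|\phi_n(x)|^2<R\},\qquad k\ge1.
\end{align*}
For fixed $R$ and large $n$, these are disjoint subsets of $B_\delta$. Indeed, a common point of $\Omega_n^j(R)$ and $\Omega_n^k(R)$, with $j,k\ge1$, forces
\[
R^{-2}<r_n^j/r_n^k<R^2,\qquad |x_n^j-x_n^k|<R(r_n^j+r_n^k),
\]
which separation excludes. A common point of $\Omega_n^0(R)$ and $\Omega_n^k(R)$ forces $r_n^k>R^{-2}$.

After rescaling, the integrand $|\phi_n|^4$ on $\Omega_n^k(R)$ is bounded by $R^2$ and supported in $B_R$. So Fatou's lemma applies in both directions:
\begin{align*}
\liminf_{n\to\infty}\int_{\Omega_n^k(R)}|\phi_n|^4&\ge\int_{B_R\cap\{R^{-1}<|\xi^k|^2<R\}}|\xi^k|^4,\\
\limsup_{n\to\infty}\int_{\Omega_n^k(R)}|\phi_n|^4&\le\int_{\R^2}|\xi^k|^4 .
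\end{align*}
The corresponding bounds hold for $\Omega^0_n(R)$, with the limit $\phi$ of $\phi_n$ on $B_\delta$. Put
\[
\mathcal E=\int_{B_\delta}|\phi|^4+\sum_{k=1}^L\int_{\R^2}|\xi^k|^4,\qquad \Omega_n(R)=\bigcup_{k=0}^L\Omega_n^k(R).
\]
Summing over $k$, and letting $R\to\infty$ in the lower bound, we obtain
\begin{equation}\label{eq:bounds}
\mathcal E\le\liminf_{n\to\infty}\int_{B_\delta}|\phi_n|^4,\qquad
\limsup_{n\to\infty}\int_{\Omega_n(R)}|\phi_n|^4\le\mathcal E\quad\text{for every }R .
\end{equation}
In particular $\mathcal E\le\Lambda$. By \eqref{eq:gap}, the selection stops after finitely many steps. From now on the list is the final one.

\smallskip
\textbf{Step 3.} No energy remains.

For $x\in B_\delta$, let $G_n(x)$ be the supremum of the means of $|\nabla\phi_n|$ over the discs $B_r(x)$ with $r<\delta$. By Lemma \ref{lem:hardy} and the Hardy--Littlewood maximal theorem, $\|G_n\|_{L^{4/3}(B_\delta)}\le C$. Averaging the identity $\phi_n(x+h)-\phi_n(x)=\int_0^1\partial_h\phi_n(x+\tau h)\,d\tau$ over $|h|<r$ gives
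\begin{equation}\label{eq:hedberg}
\Big|\phi_n(x)-\frac1{\pi r^2}\int_{B_r(x)}\phi_n\Big|\le r\,G_n(x),\qquad r<\delta .
\end{equation}
Fix $\eta>0$ and put $Z_n=\{x\in B_\delta:\ |\phi_n(x)|^3\le\eta\,G_n(x)\}$. Then
\begin{equation}\label{eq:Z}
\int_{Z_n}|\phi_n|^4\le\eta^{4/3}\int_{B_\delta}G_n^{4/3}\le C\eta^{4/3}.
\end{equation}

We claim that there is $R$ such that $B_\delta\subset Z_n\cup\Omega_n(R)$ for all large $n$. If not, then along a subsequence there are $R_n\to\infty$ and points $y_n\in B_\delta$ outside $Z_n\cup\Omega_n(R_n)$. Put $s_n=|\phi_n(y_n)|^{-2}$.

Since $y_n\notin\Omega_n^0(R_n)$, we have $s_n\to0$. Then $y_n\to0$, because $\phi_n$ is locally bounded on $\overline{B_\delta}\setminus\{0\}$. So $(y_n,s_n)$ is a scale. For $k\ge1$, the condition $y_n\notin\Omega_n^k(R_n)$ means that
\[
|y_n-x_n^k|\ge R_nr_n^k\qquad\text{or}\qquad r_n^k/s_n\notin(R_n^{-1},R_n).
\]
So this scale is separated from all the listed ones.

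Finally, $y_n\notin Z_n$ means that $s_nG_n(y_n)<|\phi_n(y_n)|/\eta$. By \eqref{eq:hedberg} with $r=\eta s_n/2$, the mean of $s_n^{1/2}\phi_n(y_n+s_nx)$ over $B_{\eta/2}$ has length at least $\frac12$. Hence the profile of $(y_n,s_n)$ is nonzero. This contradicts the fact that the selection has stopped, and proves the claim.

Combining the claim with \eqref{eq:bounds} and \eqref{eq:Z}, and letting $\eta\to0$, we conclude that
\begin{equation}\label{eq:local}
\lim_{n\to\infty}\int_{B_\delta}|\phi_n|^4=\int_{B_\delta}|\phi|^4+\sum_{k=1}^L\int_{\R^2}|\xi^k|^4 .
\end{equation}
The list is not empty. Otherwise $p\notin\Sigma_1$ and, by \eqref{eq:local}, $\nu(\{p\})=0$, contrary to $\Sigma\subset S$.

We carry out this construction at each point of $\Sigma$ in turn, with disjoint discs. Outside these discs $\psi_n\to\psi$ uniformly. Summing \eqref{eq:local} proves the theorem.
\end{proof}

\section{Local masses and energy identity for the function}\label{sec:function}

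The remaining statements now follow from the uniform convergence already obtained.

\begin{proof}[\textbf{Proof of Theorem \ref{thm:3}}]
Let $p\in\Sigma\setminus\Sigma_1$. Then $u_n$ is bounded above near $p$, while $p\in\Sigma_2$. So $p$ is not of the first type, and $\Sigma_3\subset\Sigma_1$. By Step 1 of Section \ref{sec:spinor}, the Liouville scale produces a super-Liouville type bubble, and every other listed scale produces a spinorial Yamabe type bubble. This proves all the assertions about the types of the bubbles.

In cases (a) and (b), $e^{u_n}\to e^u$ uniformly and $\psi_n\to\psi$ in $L^2(M)$. Hence $e^{2u_n}\to e^{2u}$ and $f_n\to2e^{2u}-e^u|\psi|^2$ in $L^1(M)$. This gives the energy identity, and shows that all local masses vanish.

In case (c), $f_n$ is bounded in $L^1(M)$, and it tends to $0$ in $L^1$ on compact subsets of $M\setminus\{p_*\}$. By \eqref{eq:GB}, its integral is $4\pi$. Therefore $f_n\,dM\rightharpoonup4\pi\delta_{p_*}$, and the local masses are as stated. Finally, by conformal invariance and \eqref{eq:U},
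\[
\int_Me^{2u_n}\,dM=\int_{S^2}e^{2u_n^{\Phi_n}}\longrightarrow\int_{S^2}e^{2U}. \qedhere
\]
\end{proof}

\end{document}
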